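# Exact spectral autocorrelation in quantum $n$-disk scattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the high-frequency statistics of the transmission between two point probes placed among $n$ hard disks. The disks need only satisfy the no-eclipse condition, so the semiclassical ray sum need not converge absolutely. For almost every position of the probes, we prove that the wave-vector autocorrelation of the exact intensity converges to an explicit classical function, with a power-law error. The radius of convergence of its small wave-vector expansion is exactly the classical escape rate, provided each probe has a full view of two disks. The function itself is never a Lorentzian, and its half-width can be an arbitrarily small fraction of the escape rate. We also prove that the ray phases become independent and uniform, which gives the full, non-Gaussian distribution of the transmission.

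## I. Introduction

A few hard disks in the plane form the standard model of chaotic scattering [1]. Classically, the number of particles still between the disks decays exponentially, at the escape rate $\gamma_{cl}$. A basic question of quantum-classical correspondence is how this rate appears in a stationary wave experiment.

Lu, Viola, Pance, Rose and Sridhar [2] studied the question with microwaves. They measured the Green's function $G$ between two antennas and fitted the wave-vector autocorrelation of $|G|^2$ near the origin with the Lorentzian predicted in [3]. The fitted width agreed with $\gamma_{cl}$, and oscillations appeared at larger separations. Agam [4] and Pance, Lu and Sridhar [5] related these oscillations to classical Ruelle–Pollicott resonances. The theory in these works replaces $G$ by a ray sum and discards off-diagonal terms, without bounding either error. Gaussian statistics for strongly overlapping resonances have recently been derived for random-matrix ensembles [6], which do not describe an individual billiard.

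The closest rigorous results concern distorted plane waves on manifolds without boundary [7–9]. They depend on the topological pressure $P(1/2)$. When it is negative, the ray sum converges absolutely and the waves are uniformly bounded in nonpositive curvature [8]. Without that condition, Ingremeau [9] obtained a ray expansion in $L^2$, but his $L^p$ bounds for $p>2$ grow like a power of the frequency. The autocorrelation is quartic in $G$, so it is beyond such estimates. This matters in practice: according to [2], absolute convergence fails for four disks when the ratio of separation to radius is below about $4.5$, and traces were measured there at ratio $4$.

In this paper we obtain the exact autocorrelation with no condition on $P(1/2)$ (Theorem 1). We then establish the precise sense in which it contains the escape rate (Theorem 2), and find the limiting distribution of the transmission (Theorem 3).

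We use Vacossin's resolvent bound [10,11], reflected waves as in Ikawa [12], and Ingremeau's idea of controlling the discarded part of a ray expansion by the resolvent [9]. Two ingredients appear to be new. One is an inequality that gives this control in $L^4$. The other is the rational independence of the ray lengths for every admissible arrangement of disks.

Section II fixes the geometry and Sec. III proves the fourth-moment inequality. Section IV compares the ray sum with the exact Green's function, and Sec. V studies the ray lengths. The theorems are in Sec. VI, and Sec. VII discusses their scope.

## II. Scattering geometry

### A. Transmission and rays

Consider $n\ge2$ disjoint closed disks of radius $a$, with exterior $\Omega$. We assume the *no-eclipse condition*: no disk meets the convex hull of two others. For an equilateral triangle of side $R$ this means $R/a>4/\sqrt3$, and for a square it means $R/a>2\sqrt2$.

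Let $\mathcal H=-\Delta-k^2$, with Dirichlet conditions. Let $\mathcal R$ be its outgoing inverse and $G(x,y;k)$ the kernel of $\mathcal R$. The transmission from $y$ to $x$ is

$$g(x,y;k)=\sqrt{8\pi k}\,e^{-i\pi/4}\,G(x,y;k).\tag{1}$$

In free space it is $g_0\sim r^{-1/2}e^{ikr}$, with $r=|x-y|$.

Let $X(t,\theta)$ be the unit-speed trajectory leaving $y$ in the direction $e_\theta$, and put $J=|\partial_\theta X|$. On each free flight the Euclidean metric is $dt^2+J^2d\theta^2$. The function $J$ is continuous, equals $t$ on the first flight, and is affine in $t$ on every flight. At a reflection with incidence angle $\varphi$ its slope jumps by $2J/(a\cos\varphi)$. Hence

$$J\ge t,\qquad \partial_tJ/J\ge1/t .\tag{2}$$

A *ray* $\alpha$ is a trajectory from $y$ to $x$ without tangencies. It has initial angle $\theta_\alpha$, length $L_\alpha$, $m_\alpha$ reflections, and weight $w_\alpha=1/J$ evaluated at $x$. Its itinerary is a *word*, that is, a sequence of disk labels with no immediate repetition. We set

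$$Z(\kappa)=\sum_\alpha w_\alpha e^{i\kappa L_\alpha}.\tag{3}$$

The symbols $\lesssim$ and $\asymp$ denote one- and two-sided bounds up to constant factors.

### B. Classical estimates

We recall four standard facts [12–14].

*Uniqueness.* Each word gives at most one ray. Indeed, $|y-z_1|+\dots+|z_m-x|$ is convex on the product of the disks in the word. At a ray, its gradient in each $z_i$ is a positive multiple of the inward normal, so the ray is the unique minimizer. This argument ignores obstruction by other disks.

*Transversality.* By the no-eclipse condition, $\cos\varphi\gtrsim1$ at every reflection except possibly the first and the last. We say that a probe has a *full view* of a disk if the convex hull of the probe and that disk meets no other disk. For example, points near the center of a regular ring have a full view of all disks.

Suppose that $y$ has a full view of the first two disks of a word, and $x$ of the last two. Then no point $z_i$ of the minimizer lies on the segment joining its neighbors, and no flight is obstructed. The word is therefore a ray, with $\cos\varphi\gtrsim1$ throughout.

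*Loss of memory.* Let $l$ be the length of a flight and $\Lambda$ the factor by which it multiplies $J$. There is $\vartheta<1$ with the following property. If two trajectories share a block of labels, their values of $l$ and $\log\Lambda$ differ by $O(\vartheta^i)$ at a flight $i\ge1$ steps from the nearer end of the block. An end can be disregarded if both trajectories terminate there at the same probe with $\cos\varphi\gtrsim1$. On trapped orbits, $l$ and $\log\Lambda$ are Hölder functions of the bi-infinite word.

*Pressure.* Let $p(\sigma,s)$ be the pressure of $sl-\sigma\log\Lambda$ for the shift on words. Its slope in $s$ lies between $\min l$ and $\max l$, and it vanishes at $s=-P(\sigma)$. The escape rate is $\gamma_{cl}=-P(1)>0$. Loss of memory and the Gibbs property give

$$\sum_{m_\alpha=m}w_\alpha^\sigma e^{sL_\alpha}\lesssim e^{m\,p(\sigma,s)}\qquad(m\ge1,\ \sigma>0).\tag{4}$$

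This is uniform for bounded $s$, bounded $x$, and $y$ in a compact subset of $\Omega$, since a nearly tangent end reflection only decreases $w_\alpha$. If each probe has a full view of two disks, the reverse bound also holds for large $m$. Any word then becomes a ray after a bounded number of labels is added at each end.

The area element $J\,dt\,d\theta$ gives, for $F\ge0$,

$$\int\sum_\alpha w_\alpha F(L_\alpha,\theta_\alpha)\,dx=\iint F(t,\theta)\,dt\,d\theta .\tag{5}$$

Apply this to the flight following the $N$th reflection. By (4), the directions with more than $N$ reflections have measure $\lesssim e^{Np(1,0)}$, where $p(1,0)<0$.

## III. Green's function and its fourth moment

### A. Point probes

Vacossin [11, Corollary 1.1] proved the following under the no-eclipse condition. If $\psi\in C_c^\infty(\mathbb R^2)$ equals one near the disks, then $\|\psi\mathcal R\psi\|_{L^2\to L^2}\lesssim k^{-1}\log k$ for large $k$.

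Let $\mathcal R_0$ be the free resolvent. We have $\mathcal R(1-\psi)=(1-\psi)\mathcal R_0-\mathcal R[\Delta,\psi]\mathcal R_0$, and the standard free estimates are $\|\psi\nabla^j\mathcal R_0(1+|x|)^{-1}\|\lesssim k^{j-1}$ for $j=0,1$. Therefore

$$\|\psi\,\mathcal R\,(1+|x|)^{-1}\|\lesssim k^{-1}\log k.\tag{6}$$

We take $x\in U$ and $y\in V$, where $U,V$ are closed balls of radius $\rho$. The concentric balls of radius $10\rho$ are assumed disjoint from each other and from the disks. Countably many products $U\times V$ cover all pairs of distinct probes.

Fix a smooth $\chi(r)$ equal to $1$ for $r\le4\rho$ and to $0$ for $r\ge5\rho$. The Hankel asymptotics give $[\Delta,\chi]g_0=k\,h(r)e^{ikr}$, where $h=2i\chi'r^{-1/2}+O(1/k)$ with all derivatives. For a function $\beta(y,\theta)$ define

$$f_y^\beta(y+re_\theta)=\beta(y,\theta)\,h(r)\,e^{ikr}.$$

Applying $\mathcal H$ to $g-\chi g_0$ gives

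$$g(\cdot,y)=\chi g_0+k\,\mathcal Rf_y^1.\tag{7}$$

Green's identity gives, for smooth $u$,

$$u(x)=e^{i\pi/4}\sqrt{\frac{k}{8\pi}}\int f_x^1\,u+O\!\left(k^{-1/2}\|\mathcal Hu\|_{L^2(B(x,5\rho))}\right).\tag{8}$$

### B. A fourth-moment inequality

From now on $K$ is large and $K/2\le k\le5K$. The next lemma shows that a small set of emission directions contributes little in $L^4$, whatever happens to the wave afterwards.

**Lemma 1.** *Let $0\le\beta\le1$ have first and second derivatives bounded by $K^{1/100}$. Suppose that $\int\beta(y,\theta)\,d\theta\le v$ for all $y\in V$. Then*

$$\int_V\!\int_U|k\,\mathcal Rf_y^\beta(x)|^4\,dx\,dy\lesssim(\log K)^5\,(v+K^{-2/5})^{1/2}.\tag{9}$$

*Proof.* For a family $f=(f_y)$ of vectors in a Hilbert space, put

$$\mathcal N(f)=\iint|\langle f_{y'},f_y\rangle|^4\,dy\,dy',\qquad Q_f=\int|f_y\otimes f_y\rangle\langle f_y\otimes f_y|\,dy .$$

The Hilbert–Schmidt norm of $Q_f$ is $\mathcal N(f)^{1/2}$. For a bounded operator $T$ and a second family $\tilde f$, the Cauchy–Schwarz inequality for traces gives

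$$\iint|\langle\tilde f_x,Tf_y\rangle|^4\,dx\,dy=\operatorname{tr}\!\big[Q_{\tilde f}\,(T\otimes T)\,Q_f\,(T\otimes T)^*\big]\le\|T\|^4\sqrt{\mathcal N(\tilde f)\,\mathcal N(f)}.\tag{10}$$

We claim that

$$\mathcal N(f^\beta)\lesssim K^{-2}\log K\,(v+K^{-2/5}).\tag{11}$$

Fix $y$, write $y'-y=d\,e_{\theta_0}$, and let $\Gamma=\langle f_{y'}^\beta,f_y^\beta\rangle$. In polar coordinates about $y$, the phase of this integral is $k\Psi$, where

$$\Psi=r-\sqrt{r^2-2rd\cos(\theta-\theta_0)+d^2}.$$

Suppose first that $d\ge K^{-3/4}$. As a function of $\theta$, $\Psi/d$ has bounded derivatives and two uniformly nondegenerate critical points, $\theta_0$ and $\theta_0+\pi$. The amplitude has $C^2$ norm $\lesssim K^{1/50}$. Stationary phase [15, Theorem 7.7.5] gives

$$|\Gamma|\lesssim(Kd)^{-1/2}\big[\beta(y,\theta_0)+\beta(y,\theta_0+\pi)+K^{-1/10}\big].$$

Integrating $|\Gamma|^4$ over these $y'$ gives the bound in (11).

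If $d<K^{-3/4}$, we linearize the phase and freeze the amplitude. This gives

$$|\Gamma|\lesssim|B(k(y'-y))|+K^{-1/2},\qquad B(\xi)=\int\beta(y,\theta)^2e^{i\xi\cdot e_\theta}\,d\theta .$$

Expand $\int|B|^4e^{-|\xi|^2/K}d\xi$ as an integral over four angles. Its kernel is positive and invariant under a common rotation. Replacing three of the four factors $\beta^2$ by $1$, we obtain

$$\int|B|^4e^{-|\xi|^2/K}d\xi\le\frac v{2\pi}\int|2\pi\,\mathrm J_0(|\xi|)|^4e^{-|\xi|^2/K}d\xi\lesssim v\log K,$$

where $\mathrm J_0$ is the Bessel function. Since $dy'=k^{-2}d\xi$ and $|\xi|\le5K^{1/4}$ here, (11) follows.

By (8), $k\mathcal Rf_y^\beta(x)$ is a constant times $k^{3/2}\langle\overline{f_x^1},\psi\mathcal R\psi f_y^\beta\rangle$, with $\psi=1$ on a large ball. Now (6), (10) and (11) give (9). ∎

## IV. Semiclassical theory

### A. Regular trajectories

Put $\mu=K^\epsilon$, $N=\lfloor\log\mu\rfloor$ and $\eta=(2n)^{-2N}$. In bounds written $\mu^{\pm O(1)}$, the exponent depends only on the disks and not on $\epsilon$. We choose $\epsilon>0$ so small that each of the finitely many factors $\mu^{O(1)}$ below is at most $K^{1/100}$. The letter $\nu$ denotes a positive exponent that may decrease from line to line.

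Prolong each flight forward to a half-line. We call the trajectory from $(y,\theta)$ *$\eta$-regular* if it has at most $N$ reflections and satisfies two conditions:

1. The distance from each half-line to the center of any disk, other than the disk it leaves, differs from $a$ by at least $\eta$.
2. Every half-line after the first stays at distance at least $\eta$ from $y$.

Few directions fail to be $2\eta$-regular. To see this, fix the word preceding the first offending flight. The corresponding half-lines are disjoint, by uniqueness. One that violates condition 1 has a segment of length $\gtrsim\sqrt\eta$ in an annulus of area $O(\eta)$. One that violates condition 2 has a segment of length $\eta$ in a ball of radius $3\eta$. Since $J\gtrsim1$ there, the offending angles have measure $O(\sqrt\eta)$. Summing over words, the irregular directions have measure

$$\lesssim e^{Np(1,0)}+n^N\sqrt\eta\lesssim K^{-\nu}.$$

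Along an $\eta$-regular trajectory, the starting point, direction and starting time of each flight are obtained by composing at most $N$ reflection maps. By transversality, all but the first and last of these maps have bounded derivatives up to order three. Those two have $\cos\varphi\gtrsim\sqrt\eta$, so their derivatives are bounded by a power of $1/\eta$. By the chain rule, all flight data have derivatives in $(y,\theta)$ up to order three bounded by $\mu^{O(1)}$.

The word can change only through a tangency. Hence, by continuity along a segment, there is $\delta=\mu^{-O(1)}<\eta/4$ with the following property. Every initial condition within $4\delta$ of a $2\eta$-regular one is $\eta$-regular and has the same word.

Let $y$ range over a neighborhood of $V$. Take the indicator of the $\delta$-neighborhood of the $2\eta$-regular set, and mollify it at scale $\delta$. The result $b(y,\theta)$ lies in $[0,1]$ and has derivatives $\mu^{O(1)}$ up to order three. The $\delta$-neighborhood of its support is $\eta$-regular, and

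$$\int(1-b(y,\theta))\,d\theta\lesssim K^{-\nu}.\tag{12}$$

### B. Comparison with the exact Green's function

Write $b_\alpha=b(y,\theta_\alpha)$, and call a ray *retained* if $b_\alpha\neq0$. The sum

$$g_K(x,y;k)=\sum_\alpha(-1)^{m_\alpha}\,b_\alpha\sqrt{w_\alpha}\;e^{ikL_\alpha}\tag{13}$$

has $\mu^{O(1)}$ terms. We show that, for every $k\in[K/2,5K]$,

$$\int_V\!\int_U|g-g_K|^4\,dx\,dy\lesssim K^{-\nu}.\tag{14}$$

Fix $y$ and put $u=g_K-\chi\,b\,r^{-1/2}e^{ikr}$. This function is smooth on $\overline\Omega$, because $b$ vanishes near all tangencies. It vanishes on the disks, where each incident term cancels its reflection. It is outgoing, since $(\partial_r-ik)u=O(r^{-3/2})$ along the final flights.

On each flight the Laplacian is $J^{-1}\partial_tJ\partial_t+(J^{-1}\partial_\theta)^2$. For the amplitude $A=bJ^{-1/2}$ this gives

$$\mathcal H(Ae^{ikt})=-e^{ikt}\Delta A .$$

By (2) and the derivative bounds, $|\Delta A|\le\mu^{O(1)}t^{-5/2}$ for $t\ge4\rho$. Consequently

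$$\mathcal Hu=kf_y^b+E,\qquad\|(1+|x|)E\|_{L^2}\le\mu^{O(1)}.$$

Uniqueness of outgoing solutions and (7) now give, on $U$,

$$g-g_K=k\,\mathcal Rf_y^{1-b}-\mathcal RE .$$

By (6) and (8), the last term is at most $\mu^{O(1)}K^{-1/2}\log K$ pointwise. Lemma 1 and (12) bound the first term. This proves (14).

The discarded classical weight is small as well. Each flight spends a bounded time in $U$, so (4), (5) and (12) give

$$\int_V\!\int_U\sum_\alpha(1-b_\alpha)\,w_\alpha\,dx\,dy\lesssim K^{-\nu}.\tag{15}$$

## V. Ray lengths

### A. Near coincidences

For four rays let $\Phi=L_1+L_2-L_3-L_4$. The quadruple is *trivial* if $\{\alpha_1,\alpha_2\}=\{\alpha_3,\alpha_4\}$.

**Lemma 2.** *For each $y\in V$, the points $x\in U$ at which some nontrivial quadruple of retained rays has $|\Phi|<K^{-1/2}$ occupy an area at most $\mu^{O(1)}K^{-1/6}$.*

*Proof.* Let $u_\alpha=\nabla_xL_\alpha$ be the arrival direction. We first show that distinct retained rays satisfy $|u_\alpha-u_{\alpha'}|\ge\mu^{-O(1)}$.

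Suppose $L_\alpha\le L_{\alpha'}$. Near $(y,\theta_{\alpha'})$, the flow for time $L_{\alpha'}$ preserves volume and has derivatives $\mu^{O(1)}$. By the inverse function theorem, a ball of radius $\mu^{-O(1)}$ about $(x,u_{\alpha'})$ is reached, with the word of $\alpha'$, from initial conditions within $\delta$ of $(y,\theta_{\alpha'})$.

If $(x,u_\alpha)$ lay in this ball, $\alpha$ would be the final part of an $\eta$-regular trajectory starting within $\delta$ of $y$. By condition 2, that trajectory can visit $y$ only on its first flight. Then $\alpha$ and $\alpha'$ would have the same word, contrary to uniqueness.

Next we use a quantitative form of the fact, exploited by Zygmund [16], that two unit vectors are determined by their sum unless it vanishes. Regard the $u_i$ as complex numbers and put $S=u_1+u_2$. Since $\bar Su_1u_2=S$,

$$\bar S(u_3-u_1)(u_3-u_2)=\bar Su_3^2-|S|^2u_3+S .$$

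The right side is $6$-Lipschitz on $|S|\le2$ and vanishes at $S=u_3+u_4$. Thus

$$|u_1+u_2|\,|u_3-u_1|\,|u_3-u_2|\le6\,|\nabla\Phi|.\tag{16}$$

A nontrivial quadruple can be relabeled so that $\alpha_3\notin\{\alpha_1,\alpha_2\}$. Hence $|\nabla\Phi|\ge\mu^{-O(1)}|u_1+u_2|$ wherever the four rays are retained.

Fix the four words. Within distance $\mu^{-O(1)}$ of any such point, the lengths have derivatives $\mu^{O(1)}$ up to order three. By (2), $\operatorname{div}(u_1+u_2)\ge1/L_1\ge\mu^{-O(1)}$. So on each relevant square of a grid of mesh $\mu^{-O(1)}$, one of the derivatives $\partial_i(u_1+u_2)_i$ stays above $\mu^{-O(1)}$. It follows that $|u_1+u_2|<K^{-1/6}$ only on an area $\mu^{O(1)}K^{-1/6}$.

At the remaining points, $|\nabla\Phi|\ge\mu^{-O(1)}K^{-1/6}$. Cover them by grid squares of side $\mu^{-O(1)}K^{-1/6}$, on each of which one partial derivative of $\Phi$ obeys a lower bound of this form. The inequality $|\Phi|<K^{-1/2}$ holds on a fraction at most $\mu^{O(1)}K^{-1/2+1/3}$ of each square. Summing over the $\mu^{O(1)}$ quadruples of words completes the proof. ∎

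### B. Rational independence

**Lemma 3.** *For every $y\in\Omega$ and almost every $x$, the lengths $L_\alpha$ are linearly independent over $\mathbb Q$.*

*Proof.* The lengths are real analytic in $x$, and there are countably many rational relations. It therefore suffices to exclude a finite relation $\sum\lambda_\alpha L_\alpha\equiv0$ on an open set.

Identify $x$ with $z\in\mathbb C$. Differentiating the relation in $z$ and $\bar z$ gives $\sum\lambda_\alpha u_\alpha^{\pm1}=0$. We will find a complex limit in which any chosen term is infinite while the others are finite. The limit is a *place* of the field generated by the germs involved, that is, a $\mathbb C$-algebra homomorphism from a valuation subring to $\mathbb C$, extended by $\infty$. We write it as $\to$.

*Reflection in complex form.* An oriented line is described by its direction $\zeta$ and by $q=z/\zeta-\zeta\bar z$, which is constant along it. For a disk with center $c$, put $q_c=q-c/\zeta+\zeta\bar c$. Reflection at the point $c+a\zeta\tau$ is given by

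$$a(\tau-\tau^{-1})=q_c,\qquad\zeta'=-\tau^2\zeta,\qquad q_c'=q_c .\tag{17}$$

If $\zeta^{\pm1}$ and $q$ are finite at a place, then so are $\tau^{\pm1}$, $\zeta'^{\pm1}$ and $q'$.

Say that a line is *focused at* $\xi\in\mathbb C$ if either $\zeta\to0$ and $\zeta q\to\xi$, or $\zeta\to\infty$ and $-q/\zeta\to\bar\xi$. Consider the first case, with $\xi\ne c$; the second is symmetric. The two roots of (17) satisfy $a\zeta\tau\to\xi-c$ and $a\zeta/\tau\to c-\xi$, respectively.

- For the first root, $\zeta'\to\infty$ and $-q'/\zeta'\to\bar c+a^2/(\xi-c)$. The reflected line is focused at $I(\xi)$, where $I$ is inversion in the circle.
- For the second root, $\zeta'\to0$ and $\zeta'q'\to c$. The reflected line is focused at $c=I(\infty)$.

In both cases the new focus is inside this disk, so it differs from the next center.

*All choices of roots occur.* Fix a ray $\alpha$ with word $j_1\dots j_m$ and initial direction $\zeta_0$. Put $F_i=\mathbb C(\zeta_0,\tau_1,\dots,\tau_i)$. We claim that each quadratic (17) is irreducible over $F_{i-1}$.

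Let $\Theta_0$ be the circle of initial angles. Among the angles in $\Theta_{i-1}$ whose next half-line meets disk $j_i$ transversally, ignoring other disks, let $\Theta_i$ be the component containing $\theta_\alpha$. Then $\Theta_i\ne\Theta_{i-1}$:

- For $i=1$ this is clear.
- For $i=2$, the once-reflected directions fill an arc longer than $\pi$. The directions from one disk to another lie in a half-circle.
- For $i\ge3$, by induction $\Theta_{i-1}$ has an endpoint at which a flight from disk $j_{i-2}$ grazes disk $j_{i-1}$. Its continuation meets no further disk, by the no-eclipse condition.

Thus some angle in $\Theta_{i-1}$ gives a tangency to disk $j_i$. The discriminant of (17) is $4(a^2-d^2)$, where $d$ is the impact parameter. It has a simple zero at that angle, because $|\partial_\theta d|=J\neq0$. Elements of $F_{i-1}$ are meromorphic along $\Theta_{i-1}$, so the discriminant is not a square. This proves the claim.

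*The limit.* We may therefore embed $F_m$ in the Puiseux series in $\zeta_0$, choosing the first root at every step. At $\zeta_0=0$ the last line of $\alpha$ is focused at

$$y_\alpha=I_{j_m}\cdots I_{j_1}(y).$$

Suppose its direction tends to $0$; otherwise exchange the roles of $z$ and $\bar z$. We have $z=\zeta q+\zeta^2\bar z$, and $z,\bar z$ are algebraically independent, so $\bar z$ is transcendental over $F_m$. Set $\bar z\to\bar y_\alpha$, which gives $z\to y_\alpha$. By the extension theorem [17], this specialization extends to a place of the field generated by all the rays in the relation.

Suppose another ray $\alpha'$ had $u_{\alpha'}\to0$ or $\infty$. Its last line passes through $z$, so it would be focused at $y_\alpha$. Its initial direction would also tend to $0$ or $\infty$, so its first line would be focused at $y$. By the reflection rule, $y_\alpha$ would equal either $y_{\alpha'}$ or an image of $\infty$ under a word of inversions.

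This is impossible. The image of a point of $\Omega\cup\{\infty\}$ under a word of inversions determines both the word and the point: the disk containing it identifies the last inversion, which can then be undone.

Hence $u_\alpha^{-1}$ is the only infinite term, and $\lambda_\alpha=0$. ∎

## VI. Spectral autocorrelation

Let $\langle\cdot\rangle_K$ denote the average over $K\le k\le2K$. With the probes held fixed, the autocorrelation studied in [2] is, in our normalization,

$$C_K(\kappa)=\big\langle\,|g(k-\kappa/2)|^2\,|g(k+\kappa/2)|^2\,\big\rangle_K .\tag{18}$$

**Theorem 1.** *For any disks satisfying the no-eclipse condition there is $\nu>0$ such that, for almost every $(x,y)\in\Omega^2$,*

$$\boxed{\;C_K(\kappa)=C(\kappa)+O_{x,y}(K^{-\nu}),\qquad C(\kappa)=Z(0)^2+Z(\kappa)Z(-\kappa)-\sum_\alpha w_\alpha^2\;}\tag{19}$$

*as $K\to\infty$, uniformly for real $|\kappa|\le K$. Moreover $\langle|g|^2\rangle_K=Z(0)+O_{x,y}(K^{-\nu})$.*

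*Proof.* Let $K$ first run through the powers of two. Apply Chebyshev's inequality and the Borel–Cantelli lemma to (14), (15) and Lemma 2. For almost every $(x,y)\in U\times V$ and all large such $K$, we obtain

$$\frac1K\int_{K/2}^{5K}|g-g_K|^4\,dk\le K^{-\nu},\qquad\sum_\alpha(1-b_\alpha)w_\alpha\le K^{-\nu},\qquad|\Phi|\ge K^{-1/2},\tag{20}$$

the last for all nontrivial retained quadruples.

Take $K'\in[K,2K]$ and $|\kappa|\le K'$. All wave numbers entering $C_{K'}$ lie in $[K/2,5K]$. Replace $g$ by $g_K$ and expand the product. Each nontrivial quadruple contributes $O(1/(K|\Phi|))$, for a total of at most $\mu^{O(1)}K^{-1/2}$. The trivial ones contribute

$$\Big(\sum b_\alpha^2w_\alpha\Big)^2+\Big|\sum b_\alpha^2w_\alpha e^{i\kappa L_\alpha}\Big|^2-\sum b_\alpha^4w_\alpha^2 .$$

By (4) and (20), this equals $C(\kappa)+O(K^{-\nu})$.

The same expansion bounds the fourth moment of $g_K$ over $[K/2,5K]$. By Hölder's inequality and (20), the replacement of $g$ therefore costs $O(K^{-\nu/4})$. The mean intensity is treated in the same way, using quadruples with $\alpha_2=\alpha_4$. ∎

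The term $Z(\kappa)Z(-\kappa)$ is the one supplied by the diagonal approximation [3,4]. The last term of (19), which a Gaussian factorization would omit, survives at infinite frequency.

### A. Universal features: the escape rate

**Theorem 2.** *The function $C$ is holomorphic for $|\operatorname{Im}\kappa|<\gamma_{cl}$. If each probe has a full view of two disks, then*

$$C(is)\asymp\frac1{1-s^2/\gamma_{cl}^2},\qquad-\gamma_{cl}<s<\gamma_{cl}.\tag{21}$$

*In particular, the Taylor series of $C$ at $0$ has radius of convergence exactly $\gamma_{cl}$. If both probes have a full view of all disks, then*

$$C(\kappa)=\frac{A_0}{1+\kappa^2/\gamma_{cl}^2}+C_1(\kappa),\tag{22}$$

*where $A_0>0$ and $C_1$ is holomorphic in a disk about $0$ of radius larger than $\gamma_{cl}$.*

*Proof.* By (4), $Z$ converges locally uniformly for $\operatorname{Im}\kappa>-\gamma_{cl}$. For $0\le s<\gamma_{cl}$, the two-sided form of (4) gives

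$$Z(-is)\asymp\sum_me^{mp(1,s)}\asymp\frac1{\gamma_{cl}-s},\qquad Z(is)\asymp1 .$$

Since $C$ is even, this proves (21).

Now let both probes have a full view of all disks. Every word $\omega$ of length at least two is then a ray, and contributes $W(\omega)=we^{i\kappa L}$ to $Z$. Put $W=1$ for shorter words. Following Lalley [18], we work on the compact space of finite and infinite words. Its metric is $\vartheta^{M/2}$, where $M$ is the length of the common beginning of two words.

The function $\log W(j\omega)-\log W(\omega)$ is Lipschitz. Indeed, let $\omega$ and $\omega'$ share $M$ labels. For the first $M/2$ flights, compare $\omega$ with $\omega'$ and $j\omega$ with $j\omega'$. For the later flights, compare $j\omega$ with $\omega$ and $j\omega'$ with $\omega'$. By loss of memory the total difference is $O(\vartheta^{M/2})$.

This function therefore extends to infinite words. The operator

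$$\mathcal Lf(\omega)=\sum_{j\neq\omega_1}\frac{W(j\omega)}{W(\omega)}\,f(j\omega)$$

acts on Lipschitz functions and is entire in $\kappa$. Up to an entire function, $Z=\sum_m(\mathcal L^m1)(\emptyset)$. Prefixing $m$ labels contracts distances by $\vartheta^{m/2}$, so the estimate behind (4) gives, locally uniformly in $\kappa$,

$$\|\mathcal L^mf\|_{\rm Lip}\lesssim e^{mp(1,-\operatorname{Im}\kappa)}\big(\vartheta^{m/2}\|f\|_{\rm Lip}+\|f\|_\infty\big).$$

The essential spectral radius is thus at most $\vartheta^{1/2}e^{p(1,-\operatorname{Im}\kappa)}$ [19]. This is less than one on a half-plane extending below $\operatorname{Im}\kappa=-\gamma_{cl}$. By the analytic Fredholm theorem, $Z$ is meromorphic there.

By (21), the singularities of $C$ at $\pm i\gamma_{cl}$ are simple poles, and they are its only singularities in $|\kappa|\le\gamma_{cl}$. Their singular parts add up to the first term of (22). ∎

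### B. Non-universal features

For real $\kappa$, subtracting the squared mean from (19) leaves the covariance

$$\widetilde C(\kappa)=\sum_{\alpha\ne\alpha'}w_\alpha w_{\alpha'}\cos\kappa(L_\alpha-L_{\alpha'}).\tag{23}$$

For almost every pair of probes the lengths are distinct. If there are at least two rays, $\widetilde C$ is then a nonzero almost periodic function of mean zero. It takes negative values, and it returns arbitrarily close to $\widetilde C(0)$ at arbitrarily large $\kappa$. Being analytic, it cannot agree on any interval with a constant plus finitely many Lorentzians.

The same classical data determine the entire distribution.

**Theorem 3.** *For almost every $(x,y)$ the following holds. Let $k$ be uniform on $[K,2K]$ and let $K\to\infty$. Then the finite-dimensional distributions of $\kappa\mapsto g(k+\kappa)$ converge to those of*

$$\sum_\alpha\sqrt{w_\alpha}\;e^{i\phi_\alpha+i\kappa L_\alpha},\tag{24}$$

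*where the $\phi_\alpha$ are independent and uniform on $[0,2\pi)$. If $P(1/2)\ge0$ and each probe has a full view of two disks, then $g(k)$ is unbounded as $k\to\infty$.*

*Proof.* Let $S_M$ be the sum (13) restricted to $m_\alpha\le M$, with every $b_\alpha$ replaced by $1$. By (20), $b_\alpha\to1$ for these finitely many rays. The expansion in the proof of Theorem 1, applied to the remaining rays, gives

$$\limsup_{K\to\infty}\big\langle|g-S_M|^4(k+\kappa)\big\rangle_K\le2\Big(\sum_{m_\alpha>M}w_\alpha\Big)^2 .$$

The right side tends to zero as $M\to\infty$.

By Lemma 3 and the Kronecker–Weyl theorem, the finitely many phases $kL_\alpha$ in $S_M$ become independent and uniform. The series (24) converges in mean square because $\sum w_\alpha<\infty$. This proves convergence in distribution.

Under the last hypothesis, the two-sided form of (4) gives $\sum\sqrt{w_\alpha}=\infty$. Any finite set of phases is nearly aligned with positive probability, independently of the rest of the series. So (24) has unbounded support, and $g$ is unbounded. ∎

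Whenever a ray exists, the limit is not a circular Gaussian, since $C(0)=2Z(0)^2-\sum w_\alpha^2<2Z(0)^2$. We now consider particular configurations.

*Small disks.* Fix the centers $c_j$ and the probes, with no three of these points collinear, and let $a\to0$. Each once-reflected ray has weight asymptotic to a positive multiple of $a$. Each reflection and the following flight multiply $J$ by $\gtrsim1/a$, so the rays with two or more reflections have total weight $O(a^2)$. By (23), $\widetilde C(\kappa)/\widetilde C(0)$ converges locally uniformly to a convex combination of the functions

$$\cos\kappa\big(|x-c_j|+|c_j-y|-|x-y|\big).$$

Its half-width therefore stays bounded. On the other hand, $\Lambda\gtrsim1/a$ implies $\gamma_{cl}\gtrsim\log(1/a)$. The ratio of the half-width to the escape rate tends to zero.

*Fundamental domain.* For a regular ring cut by Dirichlet mirrors, as in [2], the Green's function is $\sum_S\det S\;G(x,Sy)$, summed over the dihedral group. Choose $V$ so that its images are separated, and apply (14) to each image. Strengthen condition 2 by requiring every half-line to stay at distance $\eta$ from the other images of the starting point. The measure estimate is unchanged, and the proof of Lemma 2 then also separates rays from different images. In Lemma 3, different images give different points $y_\alpha$. All three theorems thus hold, with $\alpha$ running over the rays from all images.

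*4-disk.* The square with $R/a=4$ measured in [2] satisfies the no-eclipse condition, and lies in the range where [2] finds that absolute convergence fails. The theorems apply to it, both in the full space and in the fundamental domain.

## VII. Discussion and conclusions

The relation between wave correlations and classical escape reported in [2] has an exact form. The escape rate is the distance from the origin to the nearest complex singularity of the autocorrelation. For probes with a full view of all disks, the Lorentzian is precisely the singular part there. It does not fix the width or the shape on the real axis, which depend on the probes through (23). Since (19) is uniform in $\kappa$, one formula covers both the central peak and the oscillations.

These statements hold on both sides of $P(1/2)=0$. For $P(1/2)\ge0$, Theorem 3 shows that the transmission can be unbounded, so the fourth moment could not have come from a uniform bound like that of [8].

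The results are asymptotic and the exponent $\nu$ is not optimized. They do not assess the quality of a Lorentzian fit in the range $ka\lesssim20$ of the experiment. They also leave out a null set of probe positions, and geometries with eclipses such as a dense Lorentz gas. We have not proved convergence of moments above the fourth, or continued $Z$ far enough to reach all the Ruelle–Pollicott resonances discussed in [4,5].
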